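# A short proof that estimating a Besov IPM is almost as hard as estimating under it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang (2019) proved that the minimax risk of estimating a Besov integral probability metric (IPM) between two smooth densities lies between $n^{-r}\log\log n/\log n$ and $n^{-r}$, where $r=(\beta+\gamma)/(2\beta+d)$. We give a short proof from first principles. The lower bound examines the Fourier coefficients of the bias of an arbitrary estimator. It needs only Cauchy–Schwarz, one elementary integral and the addition formula for the cosine. It also gives the stronger bound $n^{-r}(\log n)^{r-1}$. An appendix, not needed for Liang's theorem, shows that this is the exact rate when $\beta>0$.

## 1. Setting and results

Let $\{h_{jk}:j\ge0,\ 1\le k\le N_j\}$ be an orthonormal wavelet basis of $L^2([0,1]^d)$, with the scaling functions placed in level $0$. We use three standard properties. For some constant $A$,

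$$
A^{-1}2^{jd}\le N_j\le A2^{jd},\qquad
\sum_k|h_{jk}|\le A2^{jd/2},\qquad
\int h_{jk}=0\quad(j\ge1). \tag{W}
$$

For a function $f$ with wavelet expansion $\sum f_{jk}h_{jk}$, where $f_{jk}=\int fh_{jk}$, the Besov norm is

$$
\|f\|_{(s)}=\sup_{j,k}\,2^{j(s+d/2)}|f_{jk}|.
$$

Let $\mathcal G_\beta$ be the set of probability densities $p$ with $\|p\|_{(\beta)}\le M$. As in Liang's proof [1], the radius $M$ is such that $\mathcal G_\beta$ contains the uniform density $1$. The IPM is

$$
D(p,q)=\sup_{\|f\|_{(\gamma)}\le1}\Big|\int f\,(p-q)\Big|
=\sum_{j\ge0}2^{-j(\gamma+d/2)}\sum_k|p_{jk}-q_{jk}|. \tag{1}
$$

For the second equality, integrate the series of $f$ term by term and optimize each coefficient separately. For $\gamma>0$ the series converges uniformly, by (W). For $\gamma=0$ the supremum is taken over finite wavelet sums.

We observe independent i.i.d. samples $X_1,\dots,X_m\sim p$ and $Y_1,\dots,Y_n\sim q$. The minimax risk is

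$$
R_{m,n}=\inf_T\ \sup_{p,q\in\mathcal G_\beta}\mathbb E\,|T-D(p,q)|.
$$

By symmetry we assume $n=m\wedge n$. Constants in $\lesssim$ and $\asymp$ depend only on $\beta,\gamma,d,M$ and the basis.

**Theorem 1.** *Let $\beta\ge0$ and $0\le\gamma<d/2$, not both zero, and put $r=\frac{\beta+\gamma}{2\beta+d}$. For all $m\ge n\ge3$,*

$$
\frac{(\log n)^{r}}{\log n}\;n^{-r}\ \lesssim\ R_{m,n}\ \lesssim\ n^{-r}.
$$

Liang's theorem [1, Theorem 1] has $\log\log n$ in place of $(\log n)^r$. Theorem 1 implies it, because $(\log n)^r\ge r\log\log n$. Liang defines the metric for $\gamma>0$, so the point $\beta=\gamma=0$ is outside his definition. It has to be excluded, since the risk there is infinite (Appendix B).

### Previous work

To my knowledge, Liang's bounds are the best known for this problem, and his is the only earlier proof of the lower bound. It uses two fuzzy hypotheses built from the moment-matching priors of Lepski, Nemirovski and Spokoiny [2], which Cai and Low [3] also use.

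The same testing method underlies the neighbouring results. Niles-Weed and Rigollet [4] prove the lower bound $(n\log n)^{-1/d}$ for the Wasserstein distance $W_p$, $d>2p$, over all distributions on the cube. Kato and Wang [5] extend this to separated pairs. Goldenshluger and Lepski [6] treat $L^p$ norms of a density. These results concern other functionals and classes.

### What is new

1. **A simpler proof.** Sections 2 and 3 prove Theorem 1 without invoking any result from the literature. There is no duality argument, approximation theorem, total variation bound, concentration estimate or reduction to testing.
2. **A stronger lower bound,** which the proof gives at no extra cost.
3. **Sharpness.** For $\beta>0$ and compactly supported wavelets, Appendix A gives a matching estimator. In that case it closes the logarithmic gap left open in [1, Remark 2.1].

Like Liang's proof, all our statements concern the metric (1), defined by the wavelet norm.

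## 2. Every estimator is biased on a cube

**Proposition 2.** *Let $h_1,\dots,h_N$ satisfy $\int h_k=0$ and $\int h_k^2=1$, and let $a>0$ satisfy $a\sum_k|h_k|\le\frac12$. For $\theta\in[-1,1]^N$ put*

$$
q_\theta=1+a\sum_k\theta_kh_k,\qquad L(\theta)=\frac1N\sum_k|\theta_k|.
$$

*Then every estimator $T$ based on $n$ i.i.d. observations from $q_\theta$ satisfies*

$$
\sup_\theta\ \mathbb E_\theta|T-L(\theta)|\ge\frac1{128K},
\qquad K=\big\lceil 12na^2+\log_2(112N)\big\rceil .
$$

The idea is to substitute $\theta_k=\sin u_k$. In each variable $u_k$, the Fourier coefficients of $\mathbb E_\theta T$ decay exponentially, while those of $L$ are negative and decay only quadratically. So the bias has positive high-frequency coefficients in every variable, and these contributions add up.

*Proof.* Clipping $T$ to $[0,1]$ does not increase the risk, so assume $0\le T\le1$. Define the bias

$$
b(u_1,\dots,u_N)=\mathbb E_\theta T-L(\theta),\qquad\theta_k=\sin u_k .
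$$

It suffices to show that $\sup|b|\ge1/(128K)$. Write $\langle\cdot\rangle$ for the average over $u\in[0,2\pi]$. In Steps 1 and 2 we vary one coordinate $u=u_k$ and fix the others arbitrarily.

**Step 1: the mean of $T$ is almost a polynomial of low degree.** Let $q\ge\frac12$ be the density obtained by setting $\theta_k=0$, and let $Z_i=h_k(Y_i)/q(Y_i)$. Changing measure to $q$ gives

$$
\mathbb E_\theta T=\mathbb E_q\Big[T\prod_{i=1}^n(1+a\theta_kZ_i)\Big]=\sum_{\ell=0}^nc_\ell\,\theta_k^\ell,
\qquad
c_\ell=a^\ell\,\mathbb E_q\Big[T\sum_{|S|=\ell}\ \prod_{i\in S}Z_i\Big],
$$

where $S$ ranges over subsets of $\{1,\dots,n\}$. Under $q$, the $Z_i$ are independent, with mean $\int h_k=0$ and variance $\int h_k^2/q\le2$. Products over distinct sets $S$ are therefore orthogonal. By Cauchy–Schwarz and $2K\ge24na^2$,

$$
c_\ell^2\le\binom n\ell(2a^2)^\ell\le\Big(\frac{2ena^2}{\ell}\Big)^{\ell}\le4^{-\ell}
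\qquad\text{for }\ell\ge2K. \tag{2}
$$

**Step 2: the bias has positive Fourier coefficients.** Let $s\ge K$ be an integer. For $\ell<2s$, the function $\sin^\ell u$ is orthogonal to $\cos2su$. So (2) gives

$$
\big|\langle\mathbb E_\theta T\cdot\cos2su\rangle\big|\le\sum_{\ell\ge2s}2^{-\ell}=2\cdot4^{-s}\le\frac1{56Ns^2}.
$$

The last inequality uses $2^s\ge112N$ and $2^s\ge s^2$, which holds since $s\ge7$. On the other hand,

$$
\langle|\sin u|\cos2su\rangle=\frac1\pi\int_0^\pi\sin u\,\cos2su\,du=-\frac{2}{\pi(4s^2-1)}\le-\frac1{7s^2}.
$$

As a function of $u$, $L(\theta)$ equals $|\sin u|/N$ plus a constant. Hence

$$
\langle b\cos2su\rangle\ge\frac1{7Ns^2}-\frac1{56Ns^2}=\frac1{8Ns^2}\qquad\text{for all }s\ge K. \tag{3}
$$

**Step 3: add up the coordinates.** Put

$$
w_+(u)=\frac2K\Big(\sum_{j=K+1}^{2K}\cos2ju\Big)^2,\qquad
w_-(u)=\frac2K\Big(\sum_{j=K+1}^{2K}\sin2ju\Big)^2 .
$$

Both are nonnegative with average $1$, so they are probability densities with respect to $du/2\pi$. By the addition formula,

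$$
w_+(u)-w_-(u)=\frac2K\sum_{i,j=K+1}^{2K}\cos\big(2(i+j)u\big).
$$

There are $K^2$ terms, each with $K\le i+j\le4K$. By (3), in any one coordinate and for any values of the others,

$$
\langle b\,w_+\rangle-\langle b\,w_-\rangle\ge\frac2K\cdot K^2\cdot\frac1{8N(4K)^2}=\frac1{64NK}. \tag{4}
$$

Draw $u_1,\dots,u_N$ independently from $w_-$, and switch their laws to $w_+$ one at a time. By (4), each switch raises the expectation of $b$ by at least $1/(64NK)$. The first and last expectations thus differ by at least $1/(64K)$, so $\sup|b|\ge1/(128K)$. ∎

## 3. Proof of Theorem 1

**Lower bound.** Let $J\ge1$ be the least integer with $2^{J(2\beta+d)}\ge n/\log n$. Apply Proposition 2 to the $N=N_J$ wavelets of level $J$, with

$$
a=c\,2^{-J(\beta+d/2)},\qquad c=\min\{M,1/(2A)\}.
$$

Its hypotheses hold by (W). Since $na^2\le c^2\log n$ and $N\lesssim n$, we have $K\lesssim\log n$.

Each $q_\theta$ lies in $\mathcal G_\beta$, because its level-$J$ coefficients are at most $a$ in absolute value and its other coefficients are those of the uniform density. By (1),

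$$
D(1,q_\theta)=\Delta\,L(\theta),\qquad
\Delta=aN2^{-J(\gamma+d/2)}\asymp2^{-J(\beta+\gamma)}\asymp\Big(\frac{\log n}{n}\Big)^r .
$$

Take $p=1$. The $X$-sample then has a known law, and averaging an estimator over it does not increase the risk, by Jensen's inequality. Dividing the averaged estimator by $\Delta$ and applying Proposition 2 gives

$$
R_{m,n}\ge\frac{\Delta}{128K}\gtrsim\frac{(\log n)^r}{\log n}\,n^{-r}.
$$

**Upper bound.** This is the standard projection argument, as in [1]. Now choose $J$ with $2^{J(2\beta+d)}\asymp n$, and set

$$
\hat q=\sum_{j\le J}\sum_k\hat q_{jk}h_{jk},\qquad\hat q_{jk}=\frac1n\sum_{i=1}^nh_{jk}(Y_i).
$$

By Cauchy–Schwarz and (W), for $j\le J$,

$$
\sum_k\mathbb E|\hat q_{jk}-q_{jk}|\le\Big(\frac{N_j}n\int q\sum_kh_{jk}^2\Big)^{1/2}\lesssim\frac{2^{jd}}{\sqrt n}.
$$

For $j>J$ we use $|q_{jk}|\le M2^{-j(\beta+d/2)}$. Since $\gamma<d/2$ and $\beta+\gamma>0$, formula (1) gives

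$$
\mathbb E\,D(\hat q,q)\lesssim\sum_{j\le J}\frac{2^{j(d/2-\gamma)}}{\sqrt n}+\sum_{j>J}2^{-j(\beta+\gamma)}\lesssim n^{-r}.
$$

Define $\hat p$ in the same way from $X_1,\dots,X_n$. The triangle inequality gives $|D(\hat p,\hat q)-D(p,q)|\le D(\hat p,p)+D(\hat q,q)$, so $R_{m,n}\lesssim n^{-r}$. ∎

This completes the proof of Liang's theorem.

## 4. Comparison and credit

| Ingredient of the proof in [1] | Here |
|---|---|
| Priors imported from [2], which rest on Hahn–Banach duality and Bernstein's theorem on approximating the absolute value | Two explicit squares and one integral |
| Factorization of the mixture likelihood, assuming that wavelets of one level have disjoint supports | Not needed; the wavelets may overlap, as smooth ones do |
| Total variation bound for the two mixtures, via a product inequality and an $L^2$ expansion | The coefficient bound (2) and the sum of the inequalities (4) |
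| Concentration of the functional under both priors | Not needed |
| Le Cam's reduction to testing composite hypotheses | Risk is at least the absolute bias |

Several of the ideas have predecessors.

- The images of $w_\pm$ under the sine are moment-matching priors in the sense of [2]. Explicit priors are known for other problems; see, for example, [7].
- Cai and Low [3] compare average biases under two priors, and they use amplitudes $\sqrt{\log n}$ times the noise level.
- Switching one coordinate at a time is the usual hybrid argument and corresponds to Liang's telescoping step. The orthogonality in Step 1 also underlies his $L^2$ computation.
- The difference $w_+-w_-$ is a modulated Fejér kernel. Testing Fourier coefficients of one sign against such kernels is a classical device in approximation theory; compare [8].

## Appendix A. The lower bound is sharp

This appendix is not used in the proof of Theorem 1.

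**Theorem 3.** *Let $\beta>0$ and $0\le\gamma<d/2$. Suppose also that the support of each $h_{jk}$ meets at most $A$ supports of the same level, as holds for compactly supported wavelets. Then $R_{m,n}\asymp n^{-r}(\log n)^{r-1}$.*

We approximate the absolute value by trigonometric polynomials and estimate each harmonic without bias. This strategy comes from [2]; see [9] for a related use in the density model. We need two classical facts [10].

- *Jackson's theorem.* A $\lambda$-Lipschitz function on $[-1,1]$ is uniformly within $C\lambda/\kappa$ of a polynomial of degree at most $\kappa$, for every integer $\kappa\ge1$.
- *Chebyshev's growth bound.* If $\deg P\le\kappa$, then $|P(x)|\le(2|x|)^\kappa\max_{[-1,1]}|P|$ for real $|x|\ge1$.

*Proof.* Only the upper bound remains, and we may take $n$ large. Let $v_{jk}=p_{jk}-q_{jk}$, so that $|v_{jk}|\le a_j:=2M2^{-j(\beta+d/2)}$. Since $\beta>0$, (W) gives $p+q\le B$ for a constant $B$. Since $r<\frac12$, we can fix $\delta>0$ with $\delta+B\delta^2<\frac12-r$. Put

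$$
t=\sqrt{n/\log n},\qquad\Lambda=\delta\,t\log n .
$$

**Approximation.** For each $a=a_j$ we construct a real trigonometric polynomial $\phi_j(v)=\sum_\omega c_\omega e^{i\omega v}$, with all frequencies $|\omega|\le\Lambda$, such that

$$
\sum_\omega|\omega c_\omega|\lesssim n^\delta\log^2n,\qquad
\sup_{|v|\le a}\big|\phi_j(v)-|v|\big|\lesssim
\begin{cases}1/\Lambda,&ta\ge1,\\[2pt] a\log\big(4/(ta)\big)/\log n,&ta<1.\end{cases} \tag{5}
$$

If $ta\ge1$, keep the constant and the terms with $\pi\ell/a\le\Lambda$ in the Fourier series

$$
|v|=\frac a2-\frac{4a}{\pi^2}\sum_{\ell\ge1\text{ odd}}\frac{\cos(\pi\ell v/a)}{\ell^2},\qquad|v|\le a.
$$

The error is $O(1/\Lambda)$, and $\sum|\omega c_\omega|\lesssim\sum_{\ell\le a\Lambda}1/\ell\lesssim\log n$.

If $ta<1$, let $\kappa=\lfloor\delta\log n/\log(4/(ta))\rfloor$, so that $\kappa\le\delta\log n$. When $\kappa=0$, the choice $\phi_j=0$ satisfies (5). This covers all but $O(\log n)$ levels.

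When $\kappa\ge1$, the function $x\mapsto t^{-1}|\arcsin(x\sin ta)|$ on $[-1,1]$ is bounded by $a$ and has Lipschitz constant $\tan(ta)/t\le2a$. Let $P$ be its Jackson approximant of degree at most $\kappa$, and set

$$
\phi_j(v)=P(\sin tv/\sin ta).
$$

The error on $[-a,a]$ is $O(a/\kappa)$, as required. The frequencies are $\ell t$ with $|\ell|\le\kappa$, so they are at most $\Lambda$ in absolute value. Since $\sin ta\ge ta/2$, Chebyshev's bound gives

$$
|c_\omega|\le\sup_{\mathbb R}|\phi_j|\lesssim a\big(4/(ta)\big)^\kappa\le an^\delta .
$$

Thus $\sum|\omega c_\omega|\lesssim\kappa^2\,ta\,n^\delta$, which proves (5).

**Bias.** Let $\widetilde D=\sum_j2^{-j(\gamma+d/2)}\sum_k\phi_j(v_{jk})$. Let $J$ be the last level with $ta_J\ge1$, so that $2^{J(\beta+d/2)}\asymp t$. By (1) and (5),

$$
|\widetilde D-D(p,q)|\lesssim\sum_{j\le J}\frac{2^{j(d/2-\gamma)}}{t\log n}+\sum_{j>J}\frac{(j-J)\,2^{-j(\beta+\gamma)}}{\log n}
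\lesssim\frac{2^{-J(\beta+\gamma)}}{\log n}\asymp n^{-r}(\log n)^{r-1}. \tag{6}
$$

**Unbiased estimation of $\widetilde D$.** Suppose first that the sample sizes $n_1,n_2$ are independent Poisson variables with mean $n/2$. Put

$$
U_{jk}(\omega)=\prod_{s\le n_1}\Big(1+\frac{2i\omega}{n}h_{jk}(X_s)\Big)\prod_{s\le n_2}\Big(1-\frac{2i\omega}{n}h_{jk}(Y_s)\Big).
$$

Conditioning on $n_1$ gives $\mathbb E\prod_{s\le n_1}(1+g(X_s))=\exp(\frac n2\int gp)$ for bounded $g$, and likewise for the second sample. Hence, for $|\omega|\le\Lambda$,

$$
\mathbb E\,U_{jk}(\omega)=e^{i\omega v_{jk}},\qquad
\mathbb E\big|U_{jk}(\omega)-e^{i\omega v_{jk}}\big|^2\le e^{2B\omega^2/n}-1\le\frac{2B\omega^2}{n}\,n^{2B\delta^2}.
$$

So $\hat\phi_{jk}=\operatorname{Re}\sum_\omega c_\omega U_{jk}(\omega)$ is unbiased for $\phi_j(v_{jk})$. By (5), its standard deviation is $O(\sigma)$, where $\sigma=n^{-1/2+\delta+B\delta^2}\log^2n$.

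The variable $\hat\phi_{jk}$ depends only on the sample points in the support of $h_{jk}$. The samples are Poisson processes, so disjoint supports give independent variables. Therefore $\operatorname{Var}\sum_k\hat\phi_{jk}\lesssim N_j\sigma^2$. Only $O(\log n)$ levels contribute to

$$
T=\sum_j2^{-j(\gamma+d/2)}\sum_k\hat\phi_{jk},
$$

so $T$ has mean $\widetilde D$ and standard deviation $O(\sigma\log n)$. By the choice of $\delta$, this is negligible compared with (6).

**Fixed sample sizes.** By (1), $D$ is bounded on $\mathcal G_\beta\times\mathcal G_\beta$ by a constant $D_{\max}$. Draw $n_1,n_2$ as above. If both are at most $n$, compute $T$ from the first $n_1$ and $n_2$ observations and clip it to $[0,D_{\max}]$. Otherwise output $0$. The latter event has probability $e^{-\Omega(n)}$, so the risk has the order in (6). Averaging over $n_1,n_2$ removes the randomization without increasing the risk. ∎

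## Appendix B. The point $\beta=\gamma=0$

Here $R_{m,n}=\infty$ whenever $M>\|1\|_{(0)}$. Let $f=\sum_{j=1}^J2^{-jd/2}\sum_k\pm h_{jk}$, so that $\|f\|_{(0)}=1$ and $\int f=0$. By (W), the function $S=\sum_{j=1}^J2^{-jd}\sum_kh_{jk}^2$ satisfies $S\le A^2J$ and $\int S\ge J/A$. By Khintchine's inequality, some choice of signs has $\int|f|\gtrsim\int\sqrt S\gtrsim\sqrt J$.

Put $q=1+c\,(\operatorname{sgn}f-\int\operatorname{sgn}f)$. Wavelets satisfy $\int|h_{jk}|\lesssim2^{-jd/2}$, so for a small $c>0$ independent of $J$ we have $q\in\mathcal G_0$ and $q\ge\frac12$. Also $D(1,q)\ge c\int|f|$. Since $q\ge\frac12$, every estimator satisfies

$$
\mathbb E_{1,1}|T|+\mathbb E_{1,q}|T-D(1,q)|\ge2^{-n}D(1,q)\gtrsim2^{-n}\sqrt J .
$$

Letting $J\to\infty$ proves the claim.
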